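\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{{\mathscr C}}
\newcommand{\R}{{\mathscr R}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lead}{lead}

\title{The reducts of the random ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\geq 2$, the \emph{random ordered $k$-hypergraph} is the Fra\"{\i}ss\'e limit of the finite linearly ordered $k$-uniform hypergraphs. We classify its reducts up to first-order interdefinability for every $k$, and do the same for the limit of every free amalgamation class of ordered $k$-uniform hypergraphs. Including the structure itself and the pure set, the random ordered $k$-hypergraph has $42$ reducts for $k=2$, $121$ for $k=3$, and $2^{(1+o(1))4^k/(2\pi k)}$ in general. The case $k=2$ corrects the list of Bodirsky, Pinsker and Pongr\'acz, which has $44$ entries.
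\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems, due to Cameron~\cite{Cameron} and Thomas~\cite{Thomas91}, say that the order of the rationals and the random graph have five reducts each. Here a \emph{reduct} of a structure $\Delta$ is a relational structure on the same set whose relations are first-order definable in $\Delta$ without parameters, and interdefinable reducts are identified. Thomas conjectured that the number of reducts is finite whenever $\Delta$ is countable and homogeneous in a finite relational language. This has recently been refuted~\cite{CFKP}. Complete lists of reducts are known for a number of fundamental structures, among them the random hypergraphs~\cite{Thomas96}, the random tournament~\cite{Bennett}, the Henson digraphs~\cite{AK}, and structures built from several linear orders~\cite{LP,Simon}.

Bodirsky, Pinsker and Pongr\'acz~\cite{BPP} studied the \emph{random ordered graph}, in which the order of the rationals and the random graph are freely superposed. Besides combinations of reducts of the two factors, they found reducts in which a change of the order is coupled with a change of the graph, and some further ones which they called sporadic. Their proof analyzes canonical functions case by case, and uses the classifications for the order, the random graph, and the random tournament.

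In this article we extend their theorem in two directions: the edges may have any size $k\geq 2$, and any set of irreducible ordered hypergraphs may be forbidden. For all the resulting structures we list the reducts and the inclusions between them in terms of finite linear algebra over $\F$ (Theorem~\ref{thm:main}). For the random ordered $k$-hypergraph we also determine the logarithm of the number of reducts asymptotically (Theorem~\ref{thm:count}). Whereas the unordered random $k$-hypergraph has at most $2^k+1$ reducts~\cite{Thomas96}, the ordered one has doubly exponentially many. This growth comes from the analogues of the sporadic reducts.

For $k=2$ our count differs from that in~\cite{BPP}. Two of the groups listed there coincide with other groups of the list, as a short direct argument shows (Section~\ref{sect:42}). The random ordered graph has $42$ reducts if the structure itself and the pure set are \emph{included}, and hence $40$ proper non-trivial ones.

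As in~\cite{BPP}, we use Ramsey theory to make functions canonical over finitely many constants, following~\cite{BPT}. We do not enumerate the possible behaviors. Instead, we separate a finite set from the constants one vertex at a time, and conclude that a group which does not contain all automorphisms of the order acts on edge sets by translations. The problem then becomes linear. Cameron's theorem is the only earlier classification of reducts that we use.

\vspace{.3cm}
\noindent{\bf Outline of the article.}
Section~\ref{sect:catalog} describes the reducts and states the results. Section~\ref{sect:overview} reduces the classification to two propositions. The first is proved in Sections~\ref{sect:ordered} and~\ref{sect:unordered}, and the second in Section~\ref{sect:groups}. In Section~\ref{sect:count} we count.

\section{The Reduct Catalog}\label{sect:catalog}

Fix $k\geq2$. An \emph{ordered hypergraph} on a set $S$ is a pair $x=(<,E)$, where $<$ is a linear order on $S$ and $E\colon\binom Sk\to\F$. We call $E(e)$ the \emph{status} of $e$, and $e$ an \emph{edge} iff $E(e)=1$. The pullback of $x$ along an injection $\iota$ is denoted by $\iota^*x$. We say that $x$ is \emph{irreducible} iff any two of its vertices lie in a common edge.

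Throughout, $\C$ is the class of finite ordered hypergraphs that omit, as induced substructures, a given set of finite irreducible ordered hypergraphs with more than $k$ vertices each. Such a class is closed under \emph{free amalgams}: if two members agree on their common vertices, then their union, with no further edges and with any linear order extending the two given ones, is a member. Every hereditary class which is closed under free amalgams and has a member with an edge is of this form. Let $\Delta=(D;<,E)$ be the Fra\"{\i}ss\'e limit of $\C$. If nothing is omitted, then $\Delta$ is the \emph{random ordered $k$-hypergraph}.

Since $\Delta$ is $\omega$-categorical, its reducts correspond to the closed subgroups of $\Sym(D)$ that contain $\Aut(\Delta)$. We describe these groups.

\subsection{The reducts of the order}
Consider the following operations on finite linear orders:
\begin{itemize}
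\item $\rho_0$ reverses the order;
\item $\rho_1$ moves the least element to the top;
\item $\rho_2$ exchanges the two least elements.
\end{itemize}
The letter $J$ always denotes one of the sets $\emptyset$, $\{0\}$, $\{1\}$, $\{0,1\}$, $\{0,1,2\}$. Two orders on a finite set are \emph{$J$-related} iff one arises from the other by a sequence of operations $\rho_i$ with $i\in J$. Let $H_J$ be the group of those $g\in\Sym(D)$ for which $<$ and $g^*{<}$ are $J$-related on every finite set. Cameron's theorem~\cite{Cameron} says that the five groups $H_J$ are the closed groups containing $\Aut(D;<)$. They are ordered by inclusion in the same way as the sets $J$.

\subsection{Switching by patterns}
Write $[k]=\{1,\dots,k\}$. For $0\leq j\leq k$, let $V_j$ be the space of functions $\binom{[k]}j\to\F$, which we call \emph{patterns of degree $j$}. We identify a $j$-subset of $[k]$ with the corresponding basis vector, and write $\one_j$ for the pattern with constant value $1$. For $1\leq i\leq j$, the linear \emph{face map} $\partial_i\colon V_j\to V_{j-1}$ deletes the $i$-th smallest element of a set.

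\begin{defn}
A \emph{complex} is a subspace $W=W_0\oplus\dots\oplus W_k$ of $V:=V_0\oplus\dots\oplus V_k$, with $W_j\subseteq V_j$, that is closed under all face maps. The smallest complex containing a set $P$ of patterns is said to be \emph{generated} by $P$.
\end{defn}

For an ordered set $e=\{e_1<\dots<e_n\}$ and $I\subseteq[n]$ put $e_I:=\{e_i: i\in I\}$. If $A$ is a $j$-subset of an ordered set $S$ and $w\in V_j$, we define $\sw_{A,w}\colon\binom Sk\to\F$ by
$$
\sw_{A,w}(e):=\begin{cases} w(I)&\text{if } A=e_I,\\ 0&\text{if } A\not\subseteq e.\end{cases}
$$
Adding this function to a hypergraph flips some of the $k$-sets containing $A$, according to the position of $A$ in them. The function $s_A:=\sw_{A,\one_j}$ flips all of them, and does not depend on the order; this is the switching of~\cite{Thomas96}. For $k=2$, the patterns $\{1\}$ and $\{2\}$ of degree one give the sporadic groups of~\cite{BPP}.

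We need two symmetries of patterns. \emph{Reflection} is induced by the map $p\mapsto k+1-p$ of $[k]$. A pattern $w$ of degree $j\geq1$ is \emph{circular} iff there is a function $\zeta$ with
$$
w(\{p_1<\dots<p_j\})=\zeta(p_2-p_1,\dots,p_j-p_{j-1},\,k+p_1-p_j).
$$
Its \emph{rotations} are obtained by permuting the arguments of $\zeta$ cyclically. Patterns of degree $0$ count as circular, and as their own rotations.

\subsection{Coupled operations}
A \emph{modification} on a finite set $S$ is a triple $(<,<',d)$, where $<,<'$ are linear orders on $S$ and $d\colon\binom Sk\to\F$. It sends each ordered hypergraph of the form $(<,E)$ to $(<',E+d)$. Thus there is exactly one modification from one given ordered hypergraph on $S$ to another. \emph{We consider modifications only on sets with at least three elements.}

\begin{defn}
A \emph{label} is a triple $(J,W,t)$, where $W$ is a complex and $t\in\F^J$, such that
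\begin{itemize}
\item if $0\in J$, then $W$ is closed under reflection;
\item if $1\in J$, then $W$ is generated by a set of circular patterns which is closed under rotations, and $kt_1\one_0\in W$;
\item if $2\in J$, then $W$ is generated by a subset of $\{\one_0,\dots,\one_k\}$, and $t_0=\binom k2t_2$, $t_1=(k-1)t_2$.
\end{itemize}
Its \emph{basic modifications} are, on any finite ordered set,
\begin{itemize}
\item the switchings $(<,<,\sw_{A,w})$, where $w\in W_{|A|}$;
\item the coupled operations $(<,\rho_i(<),t_is_A)$, where $i\in J$ and $A$ consists of the $i$ least elements.
\end{itemize}
The label is \emph{compatible} with $\C$ iff its basic modifications send members of $\C$ to members of $\C$. In that case, $G(J,W,t)$ denotes the set of those $g\in\Sym(D)$ such that, on every finite set with at least three elements, $g^*\Delta$ arises from $\Delta$ by a sequence of basic modifications.
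\end{defn}

\subsection{The complete list}
Our main result says that there are no further groups.

\begin{thm}\label{thm:main}
The closed groups containing $\Aut(\Delta)$ are precisely the five groups $H_J$ and the groups $G(J,W,t)$, where $(J,W,t)$ is a label compatible with $\C$. We have $G(J,W,t)\subseteq G(J',W',t')$ if and only if
\begin{equation}\label{eq:incl}
J\subseteq J',\qquad W\subseteq W',\qquad (t_i+t'_i)\one_i\in W'\ \text{ for all } i\in J,
\end{equation}
and $G(J,W,t)\subseteq H_{J'}$ if and only if $J\subseteq J'$. If $\Delta$ is the random ordered $k$-hypergraph, then all labels are compatible and $H_J=G(J,V,0)$. Otherwise, no group $G(J,W,t)$ contains $H_\emptyset$.
\end{thm}

\begin{thm}\label{thm:count}
Let $r_k$ be the number of reducts of the random ordered $k$-hypergraph, including the structure itself and the pure set. Then $r_2=42$, $r_3=121$, and, as $k\to\infty$,
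$$
\log_2 r_k=\Big(\frac14+o(1)\Big)\binom{k}{\lfloor k/2\rfloor}^2=(1+o(1))\frac{4^k}{2\pi k}.
$$
\end{thm}

Forbidding a clique, as in the ordered Henson graphs, removes almost all of these reducts.

\begin{cor}
If $\C$ is obtained by omitting the complete hypergraph on $n>k$ vertices, then there are exactly ten closed groups containing $\Aut(\Delta)$: the groups $H_J$ and $H_J\cap\Aut(D;E)$.
\end{cor}
\begin{proof}
A modification $(<,<',d)$ on an $n$-set permutes the edge sets. If it respects $\C$, then it fixes the complete one, so $d=0$. Hence the compatible labels are the five labels $(J,0,0)$.
\end{proof}

\section{Overview of the Proof}\label{sect:overview}

The \emph{composite} of $(<,<',d)$ and $(<',<'',d')$ is $(<,<'',d+d')$.

\begin{defn}
A \emph{system} is a class $\R$ of modifications such that
\begin{itemize}
\item $\R$ contains all identities $(<,<,0)$, and is closed under composition and under pullback along injections;
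\item if $(<,<',d)\in\R$ is a modification on $S$, and $(T,<)$ is a finite ordered set extending $(S,<)$, then $(<,<',d)$ extends to a member of $\R$ on $T$ whose first order is the given one.
\end{itemize}
\end{defn}

Up to renaming of points, the modifications on $n$-sets form the finite group $\F^{\binom{[n]}k}\rtimes\Sym([n])$. Hence systems are also closed under inverses. For a label $(J,W,t)$, let $\R(J,W,t)$ be the class of composites of its basic modifications.

\begin{prop}\label{prop:systems}
The systems are precisely the classes $\R(J,W,t)$, and $\R(J,W,t)\subseteq\R(J',W',t')$ is equivalent to~\eqref{eq:incl}.
\end{prop}

Suppose that a system $\R$ \emph{preserves} $\C$, that is, sends members of $\C$ to members of $\C$. Let $G(\R)$ consist of those $g\in\Sym(D)$ for which all finite restrictions of the modification from $\Delta$ to $g^*\Delta$ lie in $\R$. This is a closed group containing $\Aut(\Delta)$.

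\begin{prop}\label{prop:groups}
Let $G\supseteq\Aut(\Delta)$ be a closed group that does not contain $\Aut(D;<)$. Then $G=G(\R)$ for a system $\R$ which preserves $\C$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from the two propositions and Cameron's theorem.

Let $\R$ preserve $\C$, and let $p$ be a finite partial injection of $D$ such that the modification from $\Delta$ to $p^*\Delta$ on its domain $S$ lies in $\R$. Given $v\in D$, extend this modification within $\R$ to $S\cup\{v\}$ and apply it to $\Delta|_{S\cup\{v\}}$. The result lies in $\C$ and extends $p^*\Delta$, so $p$ extends to an embedding of it into $\Delta$. The same applies to $p^{-1}$, and by back-and-forth $p$ extends to an element of $G(\R)$. Consequently, every member of $\R$ is induced by an element of $G(\R)$. Thus $G(\R)\subseteq G(\R')$ iff $\R\subseteq\R'$, and the two criteria for inclusion follow.

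If nothing is omitted, then $H_J=G(J,V,0)$, because $\one_k$ flips single $k$-sets. Conversely, suppose $G(\R)\supseteq H_\emptyset$. All finite ordered hypergraphs with at most one edge lie in $\C$, so $\R$ contains all flips of single $k$-sets. As $\R$ preserves $\C$, nothing is omitted.
\end{proof}

We use structural Ramsey theory in the following form. For a finite set $L$, write $\Aut(\Delta,L)$ for its pointwise stabilizer, and call an object \emph{$L$-invariant} iff it is fixed by this group. We use the same terms for $(\Q;<)$.

\begin{fact}\label{fact:ramsey}
Every continuous action of $\Aut(\Delta,L)$, or of $\Aut((\Q;<),L)$, on a non-empty compact Hausdorff space has a fixed point.
\end{fact}

Indeed, $\C$ is a Ramsey class by the Ne\v{s}et\v{r}il--R\"odl theorem (\cite{NR}; see also~\cite{HN}), and so is the class of finite linear orders. This gives the case $L=\emptyset$ by~\cite{KPT}, and the fixed point property passes to open subgroups~\cite{BPT}.

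\section{The Ordered Case}\label{sect:ordered}

The order preserving members of a system will give a closed $\Aut(\Q;<)$-invariant subspace of $\F^{\binom\Q k}$. Such subspaces are dual to the submodules of the permutation module on $\binom\Q k$. This module is known to have finite length~\cite{BFKM}, and descriptions closely related to the next proposition are available through the representation theory of ordered sets~\cite{DLLX} and in~\cite{Evans,YBK}. We give a direct proof of the form that we need.

For $K\subseteq[j]$, let $\partial_K\colon V_j\to V_{|K|}$ be the linear map $I\mapsto I_K$. These maps are the composites of face maps. Evaluating at a $k$-set shows that, in any ordered set,
\begin{equation}\label{eq:face}
\sum_{|B|=j,\ B_K=A}\sw_{B,w}=\sw_{A,\partial_Kw}\qquad(w\in V_j,\ |A|=|K|).
\end{equation}
Here and below, infinite sums have only finitely many non-zero terms at each $k$-set.

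For a complex $W$ and an ordered set $\Omega$, let $M_W(\Omega)$ be the space of all sums $\sum_B\sw_{B,w_B}$, where $B$ ranges over the subsets of $\Omega$ of size at most $k$ and $w_B\in W_{|B|}$. It is closed, being a continuous image of a compact space. For $\Omega'\subseteq\Omega$, restriction maps $M_W(\Omega)$ onto $M_W(\Omega')$.

\begin{prop}\label{prop:linear}
The closed $\Aut(\Q;<)$-invariant subspaces of $\F^{\binom\Q k}$ are precisely the spaces $M_W(\Q)$, where $W$ is a complex. Moreover, $\sw_{A,w}\in M_W(\Q)$ if and only if $w\in W$.
\end{prop}
\begin{proof}
Let $M$ be a closed invariant subspace, and let $W_j$ consist of those $w\in V_j$ with $\sw_{A,w}\in M$ for one, and hence every, $j$-set $A$. By~\eqref{eq:face}, $W$ is a complex, and $M_W(\Q)\subseteq M$. By Fact~\ref{fact:ramsey}, every element of $M$ agrees on any given finite set $L$ with an $L$-invariant element of $M$. So the reverse inclusion follows from the case $A=\emptyset$ of this claim: \emph{if $A\subseteq L$, and $f\in M$ is $L$-invariant and vanishes on the $k$-sets not containing $A$, then $f\in M_W(\Q)$.}

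We use induction on $|L\setminus A|$. If $L=A$, then $f$ is zero or of the form $\sw_{A,w}$, and we are done. Otherwise pick $a\in L\setminus A$, put $L_0:=L\setminus\{a\}$, and let $U$ be the maximal interval of $\Q$ that contains $a$ and avoids $L_0$. For $u\in U$, let $f_u$ be the translate of $f$ by an automorphism which fixes $L_0$ and sends $a$ to $u$. For fixed $e$, the value $f_u(e)$ is constant as $u$ ranges over a subinterval of $U$ disjoint from $e$. Hence the one-sided pointwise limits $f_{u-},f_{u+}$ exist, as does the limit $f_*$ at the lower end of $U$. They lie in $M$, and
$$
f=f_*+\sum_{u\in U,\ u<a}(f_{u-}+f_{u+})+(f_{a-}+f_a).
$$
The function $f_*$ is $L_0$-invariant and vanishes on sets not containing $A$. The bracket belonging to a point $u\leq a$ is $(L_0\cup\{u\})$-invariant and vanishes on sets not containing $A\cup\{u\}$. By induction all terms lie in the closed space $M_W(\Q)$, which proves the claim.

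For the second statement, let $W$ be any complex, and suppose that $\sw_{A,w}=\sum_B\sw_{B,w_B}$ with all $w_B\in W$. The families $(w_B)$ with this property form a compact space, so by Fact~\ref{fact:ramsey} we may take an $A$-invariant one. For $a\in A$, choose a self-embedding $\sigma$ of $(\Q;<)$ which fixes $A\setminus\{a\}$, maps each of the $|A|+1$ open intervals determined by $A$ into itself, and sends $a$ into the interval just above it. Its range misses $a$, so pulling back along $\sigma$ gives $0=\sum_B\sw_{B,w_{\sigma[B]}}$. We may therefore replace $w_B$ by $w_B+w_{\sigma[B]}$. The new family is $A$-invariant and vanishes when $a\notin B$. If the old family vanished on the sets missing some other point of $A$, then so does the new one.

After doing this for all $a\in A$, we have $w_B=0$ unless $A=B_K$ for some $K$, and then $w_B=w_{j,K}$ depends only on $j=|B|$ and $K$. By~\eqref{eq:face}, $w=\sum_{j,K}\partial_Kw_{j,K}\in W$.
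\end{proof}

In particular, for a complex $W$ and $w\in V_j$,
\begin{equation}\label{eq:test}
w\in W\iff \sw_{A,w}\in M_W(S)\text{ for all finite ordered sets $S$ and all } A\in\tbinom Sj.
\end{equation}
It suffices here to consider sets $S$ with at least three elements.

\section{The Unordered Case}\label{sect:unordered}

In this section we allow the order to change, and prove Proposition~\ref{prop:systems}.

\subsection{Symmetric complexes}

\begin{lem}\label{lem:mobius}
Let $A$ be finite, let $Z$ be infinite and disjoint from $A$, and let $f\colon\binom{A\cup Z}k\to\F$. After passing to an infinite subset of $Z$, we have $f=\sum_B\lambda_Bs_B$, where $B$ ranges over the subsets of $A$ of size at most $k$ and $\lambda_B\in\F$.
\end{lem}
\begin{proof}
By Ramsey's theorem we may assume that $f(e)$ depends only on $e\cap A$. Now apply M\"obius inversion.
\end{proof}

Part~(3) of the next lemma is the dual form of a result of Gray~\cite{Gray}; compare also~\cite{Thomas96}.

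\begin{lem}\label{lem:symmetric}
Let $W$ be a complex. The spaces $M_W(S,<)$, for finite $S$ with $|S|\geq3$, are
\begin{enumerate}
\item unchanged by $\rho_0$ iff $W$ is closed under reflection;
\item unchanged by $\rho_1$ iff $W$ is generated by a set of circular patterns closed under rotations;
\item independent of the order iff $W$ is generated by a subset of $\{\one_0,\dots,\one_k\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) is immediate from~\eqref{eq:test}. By~\eqref{eq:face}, if $P$ generates $W$, then the functions $\sw_{A,w}$ with $w\in P$ span $M_W(S)$. For circular $z$, a cyclic shift of the order has the same effect on $\sw_{B,z}$ as a rotation of $z$. This shows that the conditions on $W$ in (2) and (3) are sufficient.

Suppose that the spaces are unchanged by $\rho_1$. The cyclic shifts which start at an element of $B$ produce all rotations. Hence~\eqref{eq:test} gives:
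\begin{itemize}
\item[$(*)$] if $z$ is circular of positive degree, and $\sw_{B,z}\in M_W(S)$ whenever $\min S\in B$, then $z$ and all its rotations lie in $W$.
\end{itemize}
Let $W'$ be generated by the circular patterns in $W$. By $(*)$ and the first paragraph, the spaces $M_{W'}(S)$ are unchanged by $\rho_1$. Let $w\in W_j$ with $j\geq1$. We show $\sw_{A,w}\in M_{W'}(S)$ by induction on the number of points below $A$; then $W=W'$ by~\eqref{eq:test}. Note that any function on the subsets of $[k]$ of a given size which contain $1$ extends uniquely to a circular pattern.

If $\min S\in A$, then $\sw_{A,w}=\sw_{A,z}$ for a circular $z$ depending only on $w$, and $z\in W$ by $(*)$. Otherwise let $v:=\min S$, and add the two functions $\sw_{A,w}$ computed in $<$ and in $\rho_1(<)$. The sum lies in $M_W(S)$. It vanishes at $e$ unless $A\cup\{v\}\subseteq e$, and then it depends only on the position of $A\cup\{v\}$ in $e$. So it is zero if $j=k$, and otherwise equals $\sw_{A\cup\{v\},z}$ for a circular $z$ depending only on $w$. Again $z\in W$ by $(*)$, so the sum lies in $M_{W'}(S)$. The induction hypothesis for $\rho_1(<)$ completes the proof of (2).

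Suppose finally that the spaces are independent of the order. Extend $f\in M_W(S)$ to an element of $M_W(S\cup Z)$ with $Z$ infinite, and write it as $\sum_{B\subseteq S}\lambda_Bs_B$ by Lemma~\ref{lem:mobius}. Its restriction to $B\cup Z$ is $\sum_{B'\subseteq B}\lambda_{B'}s_{B'}$. By induction on $|B|$ we obtain $\lambda_Bs_B\in M_W(B\cup Z)$, and hence $\lambda_B\one_{|B|}\in W$ by independence of the order and~\eqref{eq:test}. So $f$ is a sum of switchings by constant patterns of $W$, and (3) follows from~\eqref{eq:test}.
\end{proof}

\subsection{From labels to systems}
Let $\inv(<,<')(e)$ be the number, modulo $2$, of pairs in $e$ on which $<$ and $<'$ disagree.

\begin{lem}\label{lem:label}
For every label, $\R(J,W,t)$ is a system, and $(<,<,d)$ belongs to it iff $d\in M_W(S,<)$. Inclusion between these systems is given by~\eqref{eq:incl}.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:symmetric}, $J$-related orders have the same space $M_W(S)$. For such orders we define a function $c(<,<')$ on $\binom Sk$ which, modulo $M_W$, commutes with restriction and satisfies $c(<,<')+c(<',<'')=c(<,<'')$.

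If $2\in J$, put $c:=t_2\inv$. If $2\notin J$, put $t_i:=0$ for $i\notin J$. The orders $J$-related to a given one arise from a single arrangement of $S$ on a circle by choosing a cut and an orientation; since $|S|\geq3$, both are determined by the order. Let $\epsilon\in\F$ record whether the orientations of $<$ and $<'$ differ, let $P$ be an arc between their cuts, and put
$$
c(<,<'):=t_0\epsilon+t_1\sum_{v\in P}s_{\{v\}}.
$$
Taking the complementary arc changes this by the constant $kt_1$, which lies in $M_W(S)$. The two required properties follow.

Consider the class of all $(<,<',d)$ with $J$-related orders and $d\in c(<,<')+M_W(S)$. It is a system. Indeed, to extend a member to $T$, first extend $<'$ to an order $J$-related to the given order of $T$, and then use that $M_W(T)$ restricts onto $M_W(S)$. The class contains the basic modifications: if $2\in J$, this is because $\inv(<,\rho_i(<))$ equals $\binom k2s_A$, $(k-1)s_A$, $s_A$ for $i=0,1,2$ respectively, where $A$ consists of the $i$ least elements. Each member of the class is a composite of coupled operations followed by switchings. So the class equals $\R(J,W,t)$, which proves the first sentence.

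By~\eqref{eq:test}, an inclusion $\R(J,W,t)\subseteq\R(J',W',t')$ requires $W\subseteq W'$, and clearly it requires $J\subseteq J'$. Given these, it holds iff for each $i\in J$ we have $(t_i+t_i')s_A\in M_{W'}(S)$ whenever $A$ is an initial segment of size $i$. Any $i$-set can be made initial by passing to a $J$-related order. By~\eqref{eq:test}, the condition is therefore equivalent to $(t_i+t_i')\one_i\in W'$.
\end{proof}

\subsection{From systems to labels}

\begin{proof}[Proof of Proposition~\ref{prop:systems}]
It remains to find a label for a given system $\R$. By back-and-forth, the pairs of orders occurring in $\R$ are those induced by a closed group containing $\Aut(\Q;<)$. By Cameron's theorem, they are the $J$-related pairs for some $J$. Let $M(S,<)$ be the space of all $d$ with $(<,<,d)\in\R$. Conjugating by members of $\R$ shows that $J$-related orders have the same space.

\textit{Step 1. If $T=S\cup\{v\}$ and $|S|\geq3$, then $M(T,<_1)$ restricts onto $M(S,<_1)$.}
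Given $d\in M(S,<_1)$, there is $(<_1,<_2,d')\in\R$ on $T$ such that $d'$ extends $d$ and the two orders agree on $S$. We may assume that they differ on $T$. Since $|S|\geq3$, either $2\in J$, or else $1\in J$ and $v$ is least in one order and greatest in the other.

Add to $(T,<_1)$ a new point $v'$ next to $v$, making $v'$ an endpoint if $v$ was one. Then move $v'$ to the position relative to $S$ which $v$ has in $<_2$. In both cases the two orders on $T\cup\{v'\}$ are $J$-related, so they occur in a member of $\R$. Restrict this member to $T$, and also to $S\cup\{v'\}$, renaming $v'$ as $v$. We obtain $(<_1,<_1,f_1)$ and $(<_1,<_2,f_2)$ in $\R$, where $f_1,f_2$ agree on $S$. Now $d'+f_2+f_1$ lies in $M(T,<_1)$ and extends $d$.

\textit{Step 2. The complex.}
The functions on $\binom\Q k$ whose finite restrictions lie in the spaces $M(S,<)$ form a closed invariant subspace, which by Step~1 restricts onto each $M(S,<)$. By Proposition~\ref{prop:linear} there is a complex $W$ with $M(S,<)=M_W(S,<)$ throughout. By Lemma~\ref{lem:symmetric}, $W$ has the symmetries required in a label.

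\textit{Step 3. The couplings.}
Let $i\in J$, and take an ordered set $A\cup Z$ in which $A$ is an initial segment of size $i$ and $Z$ is countably infinite. By compactness there is $d$ such that all finite restrictions of $(<,\rho_i(<),d)$ lie in $\R$. By Lemma~\ref{lem:mobius} we may assume $d=\sum_{B\subseteq A}\lambda_Bs_B$. For $B\subsetneq A$ the two orders agree on $B\cup Z$, so $d$ restricts to an element of $M_W(B\cup Z)$. Induction on $|B|$ gives $\lambda_B\one_{|B|}\in W$; if $B\neq\emptyset$, we use here that $i=2$, so that $M_W$ is independent of the order. We can therefore remove these terms, and the coupled operation with $t_i:=\lambda_A$ belongs to $\R$ on every finite ordered set.

If $1\in J$, apply the coupled $\rho_1$ exactly $|S|$ times. This restores the order and adds $t_1\sum_{v\in S}s_{\{v\}}=kt_1$. So $kt_1\one_0\in W$.

If $2\in J$, conjugate the coupled $\rho_2$ by a power of the coupled $\rho_1$. The terms $t_1s_{\{v\}}$ cancel, so $\R$ contains the exchange of any two consecutive points $a,b$ coupled with $t_2s_{\{a,b\}}$. Hence it contains all $(<,<',t_2\inv(<,<'))$, and we may choose $t_0=\binom k2t_2$ and $t_1=(k-1)t_2$.

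Thus $(J,W,t)$ is a label and $\R(J,W,t)\subseteq\R$. These two systems have the same pairs of orders and the same order preserving members, so they are equal.
\end{proof}

\section{From Groups to Systems}\label{sect:groups}

We now prove Proposition~\ref{prop:groups}. Fix a closed group $G\supseteq\Aut(\Delta)$ which does not contain $\Aut(D;<)$.

\subsection{The system of a group}
For $x,y\in\C$ on the same set, write $x\sim y$ iff there are an embedding $\iota$ of $x$ into $\Delta$ and $g\in G$ such that $g\iota$ is an embedding of $y$. By homogeneity the choice of $\iota$ does not matter. So $\sim$ is an equivalence relation, and it passes to restrictions. Since $G$ is closed, a permutation $g$ lies in $G$ iff $g^*\Delta\sim\Delta$ on every finite set. Our assumption on $G$ thus says:
\begin{equation}\label{eq:proper}
\text{some two members of $\C$ on the same ordered set are inequivalent.}
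\end{equation}

Call a modification \emph{valid} iff it sends every $x\in\C$ to which it applies to a member of $\C$ equivalent to $x$. Valid modifications are closed under composition. They are closed under pullback, since isolated vertices can be added to members of $\C$. Let $\R$ consist of those modifications $(<,<',d)$ on a set $S$ which have a valid extension to every finite ordered set extending $(S,<)$.

\begin{lem}
$\R$ is a system which preserves $\C$, and $G(\R)\subseteq G$.
\end{lem}
\begin{proof}
To extend a composite, extend its factors one after the other. Closure under pullback follows by amalgamating linear orders. Suppose that none of the finitely many extensions of $m\in\R$ to an ordered set $T$ lies in $\R$. Choose for each of them an ordered set witnessing this, and amalgamate these sets over $T$. Then $m$ has no valid extension to the amalgam, a contradiction. The other assertions hold because the members of $\R$ are valid.
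\end{proof}

An \emph{image} is an ordered hypergraph $Y$ on $D$ such that $Y\sim\Delta$ on every finite set. We denote its order by $\prec$. The images form a compact space on which $\Aut(\Delta)$ acts continuously. An image is \emph{good on} a finite set $S$, where $|S|\geq3$, iff the modification from $\Delta|_S$ to $Y|_S$ lies in $\R$. Otherwise it is \emph{bad on $S$}, and we call it \emph{bad}. Since $g^*\Delta$ is an image for every $g\in G$, it suffices to show that there are no bad images.

We say that $Y$ is \emph{pinned} at a finite set $A$ iff it agrees with $\Delta$ on $D\setminus\{a\}$ for every $a\in A$. In other words, the order of a pair or the status of a $k$-set can change only if that pair or set contains $A$. If $|A|\geq2$, then $\prec$ equals $<$, because any two points have a point outside $A$ between them.

\subsection{Detached sets}
Let $A\subseteq L\subseteq D$ and $A\subseteq S\subseteq D$, with $L$ and $S$ finite. An \emph{attached vertex} of $S$ is a vertex of $S\setminus L$ which lies in an edge contained in $S\cup L$ but not in $S$. We call $S$ \emph{detached} iff $S\cap L=A$ and $S$ has no attached vertex. Then $\Delta|_{S\cup L}$ is a free amalgam of $\Delta|_S$ and $\Delta|_L$ over $A$.

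\begin{lem}\label{lem:detached}
Let $|A|<k$, and let $Y$ be an $L$-invariant image pinned at $A$. Then $Y$ is good on every detached set with at least three elements.
\end{lem}
\begin{proof}
A \emph{placement} is a finite set $T$ with $T\cap L=A$, not necessarily inside $D$, together with a linear order on $T\cup L$ extending that of $L$. Let $x\in\C$ be a hypergraph on the ordered set $T$. As $A$ contains no $k$-set, we can form the free amalgam of $x$ and $\Delta|_L$, and embed it into $\Delta$ fixing $L$. Let $\Phi(x)$ be the pullback of $Y$ to $T$. By invariance it is independent of the embedding, and $\Phi(x)\sim x$.

\textit{The order of $\Phi(x)$ does not depend on $x$.}
Consider a pair in $T$. If it does not contain $A$, then its order is unchanged. If it does, then its new order depends only on the restriction of $x$ to the pair. This leaves only the case $k=2$.

If the pair is $\{a,u\}$ with $A=\{a\}$, then the two possible types of $u$ over $L$ are realized densely in the same interval. Since $\{v:v\prec a\}$ is an initial segment of $(D\setminus\{a\};<)$, both types lie on the same side of $a$ in $Y$. If $A=\emptyset$ and the pair is $u<u'$, choose $u_1,u_2$ in the position of $u$ relative to $L$, and larger points $u_1',u_2'$ in the position of $u'$. We can do this so that $u_1u_1'$ and $u_2u_2'$ are the only edges among the four points or between them and $L$. Dependence on the status of the pair would yield $u_1\prec u_1'\prec u_2\prec u_2'\prec u_1$ or the reverse cycle, which is absurd.

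\textit{The map $\Phi$ is a valid modification.}
A $k$-set $e\subseteq T$ which does not contain $A$ keeps its status. If $A\subseteq e$, then by invariance the new status of $e$ is a function of the old one, and this function is determined by the order on $e\cup L$. Suppose that it is constant for some placement and some $e$. Given any finite ordered set $T'$ and a $k$-subset $e'$, identify $e'$ with $e$ and amalgamate the orders of $T'$ and $e\cup L$. This is a placement whose map makes the status of $e'$ constant. Apply such maps successively, once for each $k$-subset of $T'$, always using the order produced by the previous map. A status which has become constant stays constant, so the final result is independent of $x$. This contradicts~\eqref{eq:proper}. Hence the status of each $k$-set is either always kept or always flipped, as claimed.

Finally, let $S$ be detached. Every finite ordered set extending $S$ can be made into a placement which induces the given order on $S\cup L$. The corresponding valid modification extends the modification from $\Delta|_S$ to $Y|_S$, which therefore lies in $\R$.
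\end{proof}

\subsection{Detaching one vertex}

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
Suppose that there is a bad image. Every image is pinned at $\emptyset$, and an image pinned at more than $k$ points equals $\Delta$. So we can choose a bad image $Y$ pinned at a set $A$ of the largest possible size.

If $|A|=k$, then $Y$ differs from $\Delta$ exactly in the status of $A$. By homogeneity, in any member of $\C$ we can flip any $k$-set having the status that $A$ has in $\Delta$, and obtain an equivalent member. Then all members are equivalent to edgeless ones with the same order, or all to complete ones, contrary to~\eqref{eq:proper}. Hence $|A|<k$.

Choose a finite $L\supseteq A$ on which $Y$ is bad. Applying Fact~\ref{fact:ramsey} to the images which are pinned at $A$ and agree with $Y$ on $L$, we may assume that $Y$ is $L$-invariant.

\textit{If $A\neq\emptyset$, we may assume that $\prec$ equals $<$.}
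Only $A=\{a\}$ needs an argument. Suppose that $a<u$ and $u\prec a$; the opposite case is symmetric. Choose a detached set $\{u_0<a<u_1<u_2\}$ with $u_2<u$. Then $u_0\prec u_1\prec u_2\prec a$, and these two orders are not $\{0,1\}$-related. By Lemma~\ref{lem:detached} and Proposition~\ref{prop:systems}, $\R=\R(J,W,t)$ with $2\in J$. So $\R$ contains all finite restrictions of $(\prec,<,t_2\inv(\prec,<))$. Applying this to $Y$ gives an image with order $<$ which is still bad, $L$-invariant, and pinned at $A$.

Among the sets $S\supseteq A$ on which $Y$ is bad, choose one with $|S\cap L|$ minimal and, subject to this, with the fewest attached vertices. By Lemma~\ref{lem:detached}, $S$ is not detached. Let $v\in(S\cap L)\setminus A$ if there is such a point, and otherwise let $v$ be an attached vertex of $S$. We will find a bad image pinned at $A\cup\{v\}$, contradicting the choice of $A$.

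Let $T\subseteq D$ be finite with $S\subseteq T$ and $|T|\geq4$, and put $x:=\Delta|_T$. Freely amalgamate two copies of $x$ over $T\setminus\{v\}$. Then freely amalgamate the result with $\Delta|_{S\cup L}$ over the set $S$ in the first copy, and embed the whole into $\Delta$ fixing $S\cup L$. We obtain embeddings $\iota,\iota'$ of $x$ which differ only at $v$, with $\iota$ the identity on $S$.

Put $T':=\iota'[T]$. Then $A\subseteq T'$, $v\notin T'$, and $T'\cap L=(S\cap L)\setminus\{v\}$. If $v\in L$, this intersection is smaller than $S\cap L$. If $v\notin L$, then an edge contained in $T'\cup L$ but not in $T'$ meets $L\setminus S$, and so lies in $S\cup L$ by construction. In that case every attached vertex of $T'$ is an attached vertex of $S$ other than $v$. Either way, $Y$ is good on $T'$ by the choice of $S$.

Let $y:=\iota^*Y$ and $y':=\iota'^*Y$. These agree on $T\setminus\{v\}$, and both agree with $x$ on $T\setminus\{a\}$ for every $a\in A$. The modification $m$ from $y'$ to $x$ lies in $\R$. We define $z$ by applying a member of $\R$ to $y$, as follows.
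\begin{itemize}
\item If $A\neq\emptyset$, then $x,y,y'$ have the same order, and we apply $m$ itself. The edge function of $z$ is the sum of those of $x$, $y$ and $y'$.
\item If $A=\emptyset$, we restrict $m$ to $T\setminus\{v\}$, extend the restriction within $\R$ to $T$ with the order of $y$, and apply this extension.
\end{itemize}
In both cases $z$ agrees with $x$ on $T\setminus\{b\}$ for every $b\in A\cup\{v\}$, and $z\sim y\sim x$. The modification from $y|_S$ to $z|_S$ lies in $\R$, while that from $x|_S$ to $y|_S=Y|_S$ does not. So the modification from $x|_S$ to $z|_S$ does not lie in $\R$.

Since $T$ was arbitrarily large, compactness yields an image which is pinned at $A\cup\{v\}$ and bad on $S$. This is the desired contradiction.
\end{proof}

\section{The Number of Reducts}\label{sect:count}

From now on $\Delta$ is the random ordered $k$-hypergraph. To prove Theorem~\ref{thm:count} we count labels, identifying $(J,W,t)$ with $(J,W,t')$ when $(t_i+t_i')\one_i\in W$ for all $i\in J$. For small $k$ we will obtain the following numbers.
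$$
\begin{array}{|c|ccccc|c|}\hline
J&\emptyset&\{0\}&\{1\}&\{0,1\}&\{0,1,2\}&r_k\\\hline
k=2&8&8&7&10&9&42\\
k=3&62&31&9&10&9&121\\\hline
\end{array}
$$

\subsection{The 42 reducts for graphs}\label{sect:42}
Let $k=2$. The only complex with $W_2\neq0$ is $V$. If $W_2=0$, there are five choices of $W_1$ with $W_0=V_0$, and two with $W_0=0$. Of these eight complexes, six are closed under reflection, and the two with $W_0=0$ count twice for $J=\{0\}$.

All circular patterns are constant. So for $1\in J$ the complexes are those generated by $\emptyset$, $\{\one_0\}$, $\{\one_1\}$, $\{\one_0,\one_1\}$, $\{\one_2\}$. They contribute $2+2+1+1+1$ groups for $J=\{1\}$, $4+2+2+1+1$ for $J=\{0,1\}$, and $2+2+2+2+1$ for $J=\{0,1,2\}$. Hence $r_2=42$.

Theorem~1 of~\cite{BPP} asserts $r_2=44$. The difference can be checked without our classification. In the notation of that paper, the group $b$ shifts the order cyclically and keeps the graph, the group $g$ keeps the order and complements the graph inside an initial segment, and $j=\Aut(D;<)$. On any finite set, $b\vee g$ can therefore complement the graph inside any interval while keeping the order. Doing so for the four intervals $[u,v]$, $(u,v]$, $[u,v)$, $(u,v)$ flips the pair $\{u,v\}$ and nothing else. Thus $j\subseteq b\vee g$, and consequently
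$$
bdfgh=bfj\qquad\text{and}\qquad abdefgh=abefj.
$$
In~\cite{BPP} these groups are distinguished by a relation $S^D$, but $b$ does not preserve that relation. A quadruple $a_1<a_2<a_3<a_4$ whose only edge is $a_1a_2$ belongs to $S^D$, and no longer does once $a_1$ is moved to the top.

\subsection{The 121 reducts for triple systems}
Let $k=3$. The only complex with $W_3\neq0$ is $V$. Write $x=\{1,2\}$, $y=\{1,3\}$, $z=\{2,3\}$, and use angle brackets for linear spans. Call a subspace of $V_1$ \emph{even} iff it lies in the kernel of $\partial_1$. Given $W_2$, we may choose any $W_1$ containing the span $F$ of its faces. There are then two choices of $W_0$ if $W_1$ is even, and one otherwise.
$$
\begin{array}{|l|l|c|}\hline
W_2&F&\text{choices for each } W_2\\\hline
0&0&21\\
\cl{x+y},\ \cl{y+z}&\text{an even line}&7\\
\cl{x+y+z}&\cl{\{2\}}&5\\
\cl{x+z},\ \cl{x+y,y+z}&\text{the even plane}&3\\
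\cl x,\ \cl y,\ \cl z,\ \cl{x,y+z},\ \cl{z,x+y}&\text{another plane}&2\\
\text{the other five subspaces}&V_1&1\\\hline
\end{array}
$$
Together with $V$, this gives $62$ complexes.

The subspaces of $V_2$ closed under reflection are $0$, $\cl y$, $\cl{x+z}$, $\cl{x+y+z}$, $\cl{x+y,y+z}$, $\cl{x,z}$, $\cl{y,x+z}$, $V_2$. They give $11,2,3,3,3,1,1,1$ complexes closed under reflection, respectively. With $V$ there are $26$, five of which have $W_0=0$. So $J=\{0\}$ contributes $31$ groups.

Six complexes are generated by constant patterns, namely by $\emptyset$, $\{\one_0\}$, $\{\one_1\}$, $\{\one_2\}$, $\{\one_1,\one_2\}$, $\{\one_3\}$. The first three count twice for $J=\{0,1,2\}$, giving $9$ groups. The only non-constant circular patterns are $y$ and $x+z$, which are rotations of each other. So for $J=\{1\}$ and $J=\{0,1\}$ there is one further complex, $V_0\oplus V_1\oplus\cl{y,x+z}$. The choice $t_1=1$ is allowed and gives a new group iff $\one_0\in W$ and $\one_1\notin W$. This holds for the complexes generated by $\one_0$ and by $\one_2$. Among the seven complexes, the choice $t_0=1$ gives a new group only for $W=0$. We get $9$ and $10$ groups, and $r_3=121$.

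\subsection{Large arities}
Put $N:=\binom k{\lfloor k/2\rfloor}\sim 2^k\sqrt{2/(\pi k)}$. Every complex gives at least one and at most $1+2+2+4+2=11$ groups, and distinct complexes give distinct groups. So the following completes the proof of Theorem~\ref{thm:count}.

\begin{prop}\label{prop:asymptotic}
The number of complexes is $2^{(1+o(1))N^2/4}$.
\end{prop}

This is a linear counterpart of Kleitman's theorem~\cite{Kleitman} that there are $2^{(1+o(1))N}$ simplicial complexes on $[k]$. For the upper bound we combine leading terms, as in the theory of Gr\"obner bases, with the container idea of Kleitman and Winston~\cite{KW}.

Let $\delta_i\colon V_j\to V_{j+1}$, for $1\leq i\leq j+1$, be the transpose of $\partial_i$; on $V_k$ let $\delta_i$ be zero. For $I=\{p_1<\dots<p_j\}$ put $p_0:=0$ and $p_{j+1}:=k+1$. Then $\delta_iI$ is the sum of the sets $I\cup\{p\}$ with $p_{i-1}<p<p_i$. If there is such a $p$, we call $I\cup\{p_i-1\}$ the \emph{$i$-th successor} of $I$. Taking orthogonal complements, we may count \emph{cocomplexes}, that is, graded subspaces of $V$ closed under all $\delta_i$.

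Order the $j$-subsets of $[k]$ lexicographically by their increasing enumerations. The \emph{leading set} of a non-zero pattern is the largest set in its support. For a graded subspace $U$, let $\lead(U)$ be the set of leading sets of its patterns. By Gaussian elimination, $|\lead(U)|=\dim U$.

\begin{lem}\label{lem:lead}
Suppose that $u$ has leading set $I$, and that $I$ has an $i$-th successor $I^*$. Then $I^*$ is the leading set of $\delta_iu+\sum_{h<i}\lambda_h\delta_hu$, for all $\lambda_h\in\F$.
\end{lem}
\begin{proof}
Let $I=\{p_1<\dots<p_j\}$, let $I'=\{p_1'<\dots<p_j'\}\leq I$, and let $I'\cup\{p\}$ occur in $\delta_hI'$. If $h<i$, its first $h$ entries satisfy $(p_1',\dots,p_{h-1}',p)<(p_1',\dots,p_h')\leq(p_1,\dots,p_h)$, so it is smaller than $I^*$. If $h=i$, then $I'\cup\{p\}\leq I'\cup\{p_i'-1\}\leq I^*$, with equality throughout only for $I'=I$ and $p=p_i-1$.
\end{proof}

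The weights in the next proof are those of the usual $\mathfrak{sl}_2$-action on a product of chains; see~\cite{Proctor}.

\begin{lem}\label{lem:boundary}
Let $r=o(k)$. Let $\A$ be a family of subsets of $[k]$ closed under successors, and let $\X$ consist of the sets outside $\A$ with at most $r$ successors outside $\A$. Then $|\X|\leq(1+o(1))N$, uniformly in $\A$.
\end{lem}
\begin{proof}
Write $I$ as a binary word of length $k$, and add a $0$ in front and a $1$ at the end. The result factors uniquely into blocks $0^a1^b$ with $a,b\geq1$. A successor is obtained by changing the last $0$ of a block into $1$, provided it is not the added $0$. Give this step the weight $(a-1)b$.

Steps of positive weight preserve the boundaries of the blocks. Hence the steps leaving $I$ have total weight $\sum(a-1)b$, and those arriving at $I$ have total weight $\sum a(b-1)$, where the sums run over the blocks of $I$. The second sum exceeds the first by $\sum(b-a)=2|I|-k$. No step leaves $\A$, so the steps entering $\A$ from outside have total weight
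\begin{equation}\label{eq:weight}
\sum_{I\in\A}(2|I|-k)\ \leq\ \sum_{j>k/2}(2j-k)\binom kj\ =\ \lceil k/2\rceil N.
\end{equation}

The weight $(a-1)b$ is the number of occurrences in $0^a1^b$ of words $0^p1^q$ with $p\geq2$ and $q\geq1$. Note that $\sum_{p\geq2,q\geq1}2^{-p-q}=\frac12$. Fix a small $\varepsilon>0$, and choose $\ell$ such that the terms with $p,q\leq\ell$ sum to more than $\frac12-\varepsilon$. For large $k$, the number of occurrences of these finitely many words in a random $I$ has mean at least $(\frac12-\varepsilon)k$. Its variance is $O(k)$, since occurrences at disjoint places are independent. By Chebyshev's inequality, all but $O(2^k/k)=o(N)$ sets have at least $(\frac12-2\varepsilon)k$ occurrences.

A block contains at most $\ell^2$ of these occurrences. So all but $o(N)$ sets in $\X$ send weight at least $(\frac12-2\varepsilon)k-r\ell^2$ into $\A$. Comparing with~\eqref{eq:weight} gives $|\X|\leq(1+o(1))N/(1-4\varepsilon)$, and $\varepsilon$ was arbitrary.
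\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymptotic}]
By counting reduced echelon forms, $\F^m$ has at least $2^{\lfloor m^2/4\rfloor}$ and at most $2^{m^2/4+m}$ subspaces. Any subspace of $V_{\lfloor k/2\rfloor}$, together with all patterns of smaller degree, spans a complex. This gives the lower bound.

For the upper bound, let $U$ be a cocomplex and put $r:=\lceil k^{2/3}\rceil$. Start with the cocomplex $U^-:=0$. As long as there is a pattern $u\in U$ such that $U^-$ and $u$ generate a cocomplex of dimension greater than $\dim U^-+r$, replace $U^-$ by this cocomplex. The process stops after at most $2^k/r=o(N)$ steps. There are at most $(k+1)2^N$ patterns, so there are $2^{o(N^2)}$ possibilities for the final $U^-$.

For $u\in V_j$, let $\Lambda(u)$ be the space of those $\lambda\in\F^{j+1}$ with $\sum_i\lambda_i\delta_iu\in U^-$. If $u\in U_j$, then $\Lambda(u)$ has codimension at most $r$, because the process has stopped. Since $\F^{j+1}$ has at most $2^{(k+1)^2}$ subspaces, some $\Lambda_j$ equals $\Lambda(u)$ for a proportion at least $2^{-(k+1)^2}$ of the $u\in U_j$. Put
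$$
U_j^+:=\{u\in V_j:\Lambda_j\subseteq\Lambda(u)\},\qquad U^+:=\bigoplus_jU_j^+.
$$
Then $U_j^+$ is a subspace containing $U_j^-$, and $U_j\cap U_j^+$ has codimension at most $(k+1)^2$ in $U_j$.

By Lemma~\ref{lem:lead}, the family $\A:=\lead(U^-)$ is closed under successors. All but at most $r$ indices $i\leq j+1$ occur as the last non-zero coordinate of a vector in $\Lambda_j$. By Lemma~\ref{lem:lead} again, every set in $\lead(U^+)$ therefore has at most $r$ successors outside $\A$. Lemma~\ref{lem:boundary} now gives
$$
\dim U^+-\dim U^-=|\lead(U^+)\setminus\A|\leq(1+o(1))N.
$$

Adjoin at most $(k+1)^3$ patterns to $U^+$ to obtain a graded space $U^*\supseteq U$. The pair $(U^-,U^*)$ is determined by $U^-$, the spaces $\Lambda_j$, and these patterns. So there are $2^{o(N^2)}$ possibilities for it. The numbers $m_j:=\dim U_j^*-\dim U_j^-$ have sum at most $(1+o(1))N$. Hence the number of graded subspaces between $U^-$ and $U^*$ is at most
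$$
\prod_j2^{m_j^2/4+m_j}\leq2^{(1+o(1))N^2/4}.
$$
Since $U$ is one of them, the upper bound follows.
\end{proof}

\end{document}
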